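\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{plaintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\etab}{\widetilde\eta}
\newcommand{\mcut}{M^{\rm cut}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\trL}{\operatorname{tr}^{\Lambda}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\tr}{tr}
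\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fp}{f.p.}

\begin{document}

\title[The $\eta$--invariant without product structure]{The $\eta$--invariant and the Maslov triple index for first order elliptic operators without product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirk and Lesch identified the integer in the gluing formula for the $\eta$--invariant of a Dirac operator as a Maslov triple index, assuming that the operator is a product near the separating hypersurface. We remove this assumption. The formula acquires one additional term, the integral of a local density over the hypersurface. For Atiyah--Patodi--Singer boundary conditions in odd dimensions this term vanishes, whatever the geometry near the hypersurface.

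The proof rests on a gluing formula for arbitrary formally self--adjoint first order elliptic operators and arbitrary self--adjoint well--posed boundary conditions on the two sides. Unique continuation is not required. As a byproduct we determine how the $\eta$--invariant, and the residue of the $\eta$--function at $0$, vary over the whole self--adjoint Fredholm Grassmannian. Examples show that the local term can be nonzero in every dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\eta$--invariant is not the integral of a local density, and yet it can be computed by cutting a manifold into pieces. For Dirac operators this was established by Bunke \cite{Bu}, Wojciechowski \cite{Wo}, M\"uller \cite{Mu}, Dai and Freed \cite{DF}, and Br\"uning and Lesch \cite{BL}. Kirk and Lesch gave an intrinsic expression for the integer which occurs in these formulas. Let $M=M^+\cup_NM^-$ be closed, and let $D$ be a Dirac operator which equals $\gamma(\frac{d}{dx}+A)$ near $N$, with $A$ self--adjoint and independent of $x$. They prove \cite[Theorem 7.7]{KL} that
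\begin{equation}\label{KLformula}
\etab(D,M)=\etab(D_P,M^+)+\etab(D_{I-P},M^-)-\tau_\mu(I-P_{M^-},P,P_{M^+})
\end{equation}
for all $P$ in the Grassmannian $\Gr(M^+)$ of self--adjoint well--posed boundary conditions. Here $\etab=(\eta+\dim\ker)/2$, the $P_{M^\pm}$ are the Calder\'on projectors, and $\tau_\mu\in\Z$ is their Maslov triple index.

Loya and Park \cite{LP} later obtained gluing formulas for the $\zeta$--determinant and the $\eta$--invariant together, and Shi \cite{Sh1,Sh2} treated relative $\eta$--invariants on noncompact manifolds. In this work, as in all gluing formulas for the $\eta$--invariant known to us, the operator is of Dirac type and is a product near $N$. This excludes every hypersurface which is not totally geodesic, and it even excludes $D+t$ for a real constant $t\neq0$. On the other hand, the terms in \eqref{KLformula} make sense without a product structure, by work of Grubb \cite{G2} and of Boo\ss--Bavnbek, Lesch, and Zhu \cite{BLZ}.

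In this article we find the formula which holds in general. Let $\Pi$ be the involution of classical symbols which replaces the component $a_j(y,\xi)$ of degree $j$ by $(-1)^ja_j(y,-\xi)$. We write $\equiv$ for equality of symbols on $N$ in all degrees $\geq-\dim N$. Our main result is the following. (See Theorem \ref{main} and Corollary \ref{examples}.)

\begin{plaintheorem}
Let $D$ be a formally self--adjoint operator of Dirac type on the closed manifold $M=M^+\cup_NM^-$, with no restriction on its form near $N$. For every $P\in\Gr(M^+)$,
\[
\etab(D,M)=\etab(D_P,M^+)+\etab(D_{I-P},M^-)-\tau_\mu(I-P_{M^-},P,P_{M^+})+\mathfrak e(P),
\]
where $\mathfrak e(P)$ is the integral over $N$ of a density determined locally by $D$ and the symbol of $P$. Moreover $\mathfrak e(P)=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\dim M$ is odd and $\Pi P\equiv I-P$. Every Atiyah--Patodi--Singer projection satisfies this condition.
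\item[(b)] $D$ anticommutes near $N$ with the reflection $u(x)\mapsto\gamma u(-x)$, and $P$ and $\dim M$ are arbitrary.
\end{enumerate}
\end{plaintheorem}

Case (b) contains \eqref{KLformula}. Case (a) says that in odd dimensions \eqref{KLformula} holds as it stands for Atiyah--Patodi--Singer conditions, for every metric and every separating hypersurface. We show by example that neither hypothesis in (a) can be omitted.

We deduce the theorem from a formula (Theorem \ref{general}) valid for \emph{every} formally self--adjoint first order elliptic operator and \emph{every} pair $(P,Q)$ of self--adjoint well--posed boundary conditions. The corresponding result in \cite[Theorem 5.10]{KL} requires a product Dirac operator and smoothing perturbations of the Calder\'on projectors. In odd dimensions the local term in our formula vanishes whenever $Q\equiv\Pi P$, and every $P$ has such a partner $Q$. In particular, all these operators satisfy
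\begin{equation}\label{intrinsic}
\etab(D,M)=\etab(D_{P_{M^+}},M^+)+\etab(D_{P_{M^-}},M^-)+\tfrac1{2\pi i}\TR\log\bigl(\Phi(I-P_{M^-})\Phi(P_{M^+})^*\bigr)
\end{equation}
when $\dim M$ is odd. Here $\Phi(P)$ is the unitary whose graph is $\im P$, and $\TR$ is the canonical trace; the logarithm need not be of trace class.

A further consequence (Corollary \ref{comparison}) extends the comparison formula of \cite{SW}, \cite[Theorem 4.4]{KL}, \cite{Sc} from smoothing perturbations to all of $\Gr(M^+)$. It also computes the variation of the residue of the $\eta$--function at $0$, which Grubb \cite{G3} showed to vanish under perturbations of order $-\dim M$.

Several of our tools are borrowed. Comparing boundary problems through the Cauchy data of $D-\lambda$ is the method of Forman \cite{Fo}, Scott \cite{Sc}, and Loya and Park \cite{LP}. The extraction of a local constant from large parameter asymptotics goes back to Burghelea, Friedlander, and Kappeler \cite{BFK}. Parity of symbols was used on closed manifolds by Gilkey \cite{Gi}, Kontsevich and Vishik \cite{KV}, and Grubb \cite{G4}, and the reflection in (b) comes from \cite{LW}. The point of our argument is that $\Pi$ exchanges the Cauchy data of the two sides of $N$ for any differential operator. It can therefore replace the reflection, which exists only in special geometries.

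The paper is organized as follows. Section \ref{sec2} describes the Cauchy data by a family of contractions and proves a trace formula. Section \ref{sec3} recalls weighted traces. Section \ref{sec4} studies the contractions for large parameter and establishes their symmetry. The general gluing formula is proved in Section \ref{sec5}, and its integer part is identified in Section \ref{sec6}. Section \ref{sec7} computes the local term on flat tori.

\section{First order operators on split manifolds and their Cauchy data}\label{sec2}

Throughout, $M=M^+\cup_NM^-$ is a closed Riemannian manifold of dimension $n=d+1\geq2$, and $D$ is a formally self--adjoint first order elliptic differential operator on a Hermitian bundle $E\to M$. Let $x$ be the signed distance from $N$, positive on $M^+$. The coefficient $G$ of $\partial_x$ in $D$ at $x=0$ is skew--adjoint and invertible. We put $\gamma=G|G|^{-1}$ and give $E_{|N}$ the metric $\langle|G|\cdot,\cdot\rangle$. For operators of Dirac type $|G|=I$. Then $\gamma^2=-I$, $\gamma^*=-\gamma$, and
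\[
L^2(E_{|N})=\cE_i\oplus\cE_{-i},\qquad \cE_{\pm i}=\ker(\gamma\mp i).
\]
The projections onto the summands are denoted by $\pi_{\pm i}$. Inner products are linear in the first variable, and $H_s$ denotes Sobolev spaces. We write $\CL^r$ for the classical pseudodifferential operators of order $r$ on $N$. The Fr\'echet algebra $\CL^0$ is closed under holomorphic functional calculus.

Let $\Gr$ be the set of orthogonal projections $P\in\CL^0$ with $\gamma P\gamma^*=I-P$. As in \cite[Section 2]{KL}, these are the operators
\[
P=\frac12\begin{pmatrix}I&\Phi(P)^*\\ \Phi(P)&I\end{pmatrix}
\]
with $\Phi(P):\cE_i\to\cE_{-i}$ a unitary in $\CL^0$. We have $\Phi(I-P)=-\Phi(P)$. A pair $(P,Q)$ is Fredholm if and only if $I+\Phi(P)\Phi(Q)^*$ is elliptic, and the kernel of this operator is isomorphic to $\ker P\cap\im Q$.

Let $\mcut=M^+\sqcup M^-$. For $u\in H_1(\mcut)$ with boundary values $u_\pm$ put
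\[
\Gamma_0u=\pi_iu_-+\pi_{-i}u_+,\qquad \Gamma_1u=\pi_iu_++\pi_{-i}u_-.
\]
Green's formula reads
\begin{equation}\label{green}
\langle Du,v\rangle-\langle u,Dv\rangle=\langle\gamma u_-,v_-\rangle-\langle\gamma u_+,v_+\rangle=i\langle\Gamma_0u,\Gamma_0v\rangle-i\langle\Gamma_1u,\Gamma_1v\rangle.
\end{equation}

We use the classical Calder\'on--Seeley construction; see \cite{Se}, \cite[Chapter 11]{G5}, \cite{G2}. For $\lambda\notin\spec D$ and $s\geq0$, the resolvent $(D-\lambda)^{-1}$ on $M$ maps $H_s(\mcut)$ to $H_{s+1}(\mcut)$. The potential
\[
\cL(\lambda)f=(D-\lambda)^{-1}(Gf\otimes\delta_N)
\]
maps $H_{s+1/2}(N)$ to solutions of $(D-\lambda)u=0$ in $H_{s+1}(\mcut)$, and
\[
(\cL(\lambda)f)_\pm=\pm C_\pm(\lambda)f,\qquad C_\pm(\lambda)\in\CL^0,\qquad C_++C_-=I.
\]
These families are meromorphic in $\lambda$ with finite rank smoothing singular parts, because the resolvent is. The derivative $\partial_\lambda^jC_\pm$ is obtained in the same way from $j!(D-\lambda)^{-j-1}$, and has order $-j$. We define
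\begin{equation}\label{defK}
W=(C_+-C_-)i\gamma,\qquad K=(W-I)(W+I)^{-1},\qquad \cP=2\cL\,i\gamma\,(W+I)^{-1}.
\end{equation}

\begin{prop}\label{contraction}
The families $K(\lambda)\in\CL^0$ and $\cP(\lambda):H_{s+1/2}(N)\to H_{s+1}(\mcut)$ are holomorphic near the closed upper half plane, and $\partial^j_\lambda K\in\CL^{-j}$. They have the following properties.
\begin{enumerate}
\item $(D-\lambda)\cP=0$, $\Gamma_0\cP=I$, $\Gamma_1\cP=K$, and
\begin{equation}\label{energy}
\|g\|^2-\|K(\lambda)g\|^2=2\Im\lambda\,\|\cP(\lambda)g\|^2.
\end{equation}
For real $\lambda$ the operator $K(\lambda)$ is unitary.
\item $K=\begin{pmatrix}0&K_+\\K_-&0\end{pmatrix}$ with respect to $\cE_i\oplus\cE_{-i}$, and $I-K_-K_+$ is elliptic.
\item Let $P_{M^\pm}$ be the orthogonal projection onto the closure of $\{u_\pm\mid u\in H_1(M^\pm),\ Du=0\}$. Then $P_{M^\pm}\in\Gr$, $\Phi(P_{M^+})=K_+(0)^*$, and $\Phi(P_{M^-})=K_-(0)$.
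\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda\notin\spec D$ and $u=2\cL(\lambda)i\gamma g$. From $C_++C_-=I$ and $i\gamma=\pi_{-i}-\pi_i$ we get $\Gamma_0u=(W+I)g$ and $\Gamma_1u=(W-I)g$. Hence \eqref{green} gives
\begin{equation}\label{Wadj}
W(\lambda)^*=-W(\bar\lambda),\qquad \Re\langle W(\lambda)g,g\rangle=\tfrac12\Im\lambda\,\|u\|^2.
\end{equation}
So $W+I$ is invertible for $\Im\lambda\geq0$, $\lambda\notin\spec D$, and (1) holds there.

At an eigenvalue of $D$ the regular part of $W$ is skew--adjoint by \eqref{Wadj}. Near such a point $W+I$ is therefore an invertible holomorphic family plus a finite rank smoothing pole, and its inverse is meromorphic. By \eqref{energy}, $\|\cP(\lambda)g\|=O((\Im\lambda)^{-1/2})$. Thus $\cP$ and $K=\Gamma_1\cP$ have no pole, and (1) extends by continuity. The orders of the derivatives of $K$ follow from those of $W$.

For $\Im\lambda>0$, a solution of $(D-\lambda)u=0$ is determined by $\Gamma_0u$, by \eqref{green}. Its restrictions to $M^+$ and $M^-$ are again solutions. Hence $\cP g$ is supported in $M^\pm$ for $g\in\cE_{\mp i}$, and $K$ is off--diagonal. The principal symbol of $K$ does not depend on $\lambda$, and $I-K=2(W+I)^{-1}$ is elliptic for $\Im\lambda>0$. Now (2) follows from
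\begin{equation}\label{factor}
I-K=\begin{pmatrix}I&0\\-K_-&I\end{pmatrix}\begin{pmatrix}I&-K_+\\0&I-K_-K_+\end{pmatrix}.
\end{equation}

Finally let $Du=0$ and $v=u-\cP(0)\Gamma_0u$. Then $Dv=0$ and $\Gamma_0v=0$, so $\Gamma_1v=0$ by \eqref{green}. The Cauchy data of solutions are therefore characterized by $\Gamma_1u=K(0)\Gamma_0u$, which is (3).
\end{proof}

\begin{definition}
$\Gr(M^\pm)$ is the set of $P\in\Gr$ for which $(P,P_{M^\pm})$ is a Fredholm pair. For such $P$, we let $D_P$ be the operator $D$ with domain $\{u\in H_1(M^\pm)\mid Pu_\pm=0\}$.
\end{definition}

In the product case these are the Grassmannians $\Gr(\pm A)$ of \cite{KL}. Fix $P\in\Gr(M^+)$ and $Q\in\Gr(M^-)$, and consider the three families of contractions of $\cE_{-i}$
\begin{equation}\label{defZ}
Z_0=-K_-K_+,\qquad Z_+=\Phi(P)K_+,\qquad Z_-=K_-\Phi(Q)^*.
\end{equation}
For each of them $I+Z(\lambda)$ is elliptic. It has index zero, since $I+tZ$ is invertible for $0\leq t<1$. For $\Im\lambda>0$ it is injective by \eqref{energy}, hence invertible. Using the principal branch of the logarithm we may thus define
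\begin{equation}\label{defX}
X(\lambda)=\log(I+Z_0)-\log(I+Z_+)-\log(I+Z_-)\in\CL^0,\qquad\Im\lambda>0.
\end{equation}

\begin{prop}\label{traceformula}
The operators $D_P$ and $D_Q$ are self--adjoint and discrete, and their nonzero eigenvalues satisfy $\sum|\nu|^{-p}<\infty$ for $p>n$. We have
\begin{multline}\label{kernels}
\dim\ker D-\dim\ker D_P-\dim\ker D_Q\\=\dim\ker(I+Z_0(0))-\dim\ker(I+Z_+(0))-\dim\ker(I+Z_-(0)).
\end{multline}
For $k=2n+2$ and $\Im\lambda>0$, counting eigenvalues with multiplicity,
\begin{equation}\label{krein}
\sum_{\nu\in\spec D}\partial_\lambda^k\log(\nu-\lambda)-\sum_{\nu\in\spec(D_P\oplus D_Q)}\partial_\lambda^k\log(\nu-\lambda)=\Tr\partial_\lambda^kX(\lambda).
\end{equation}
\end{prop}

\begin{proof}
For a unitary $U\in\CL^0$ let $D^U$ be $D$ on $\{u\in H_1(\mcut)\mid\Gamma_0u+U\Gamma_1u=0\}$. It is symmetric by \eqref{green}. The choices
\[
U=-I\qquad\text{and}\qquad U=\begin{pmatrix}0&\Phi(Q)^*\\ \Phi(P)&0\end{pmatrix}
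\]
give $D$ on $M$ and $D_P\oplus D_Q$. Put $F=I+UK$. In the first case $F$ is \eqref{factor}. In the second it is conjugate, by a constant unitary, to $(I+Z_-)\oplus(I+Z_+)$. So $F(\lambda)$ is invertible for $\Im\lambda>0$, and by the analytic Fredholm theorem also for real $\lambda$ outside a discrete set.

The operator $T=(I-\cP\Gamma_0)(D-\lambda)^{-1}$ satisfies $(D-\lambda)T=I$ and $\Gamma_0T=0$. Consequently
\begin{equation}\label{resolvent}
T-\cP B,\qquad B=F^{-1}U\Gamma_1T,
\end{equation}
is a right inverse of $D^U-\lambda$; this is Krein's formula. Taking $\lambda$ real we see that $D^U$ is self--adjoint. Its resolvent maps $L^2$ to $H_1$, which gives the assertion on the eigenvalues.

The map $\Gamma_0$ sends $\ker D^U$ onto $\ker F(0)$. Its kernel is the space of solutions with $u_+=u_-=0$, which does not depend on $U$. This proves \eqref{kernels}.

Now let $\Im\lambda>0$. Differentiating the equations which characterize $T$ and $\cP$ gives $T'=T^2$ and $\cP'=T\cP$. Hence $B\cP=F^{-1}UK'=F^{-1}F'$. Moreover $\partial_\lambda^a\cP$ maps $H_{1/2}(N)$ to $H_{a+1}(\mcut)$, and $\partial^b_\lambda B$ maps $L^2(M)$ to $H_{b+1/2}(N)$. If $a+b=k-1$, one of them is therefore of trace class as a map between $H_{1/2}(N)$ and $L^2(M)$, and the factors may be exchanged under the trace. By \eqref{resolvent},
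\[
\sum_{\nu\in\spec D^U}\partial_\lambda^k\log(\nu-\lambda)=-\Tr\partial_\lambda^{k-1}T+\delta(F),\qquad \delta(F):=\Tr\partial_\lambda^{k-1}(F^{-1}F').
\]
By the Leibniz rule, $\Tr\partial_\lambda^{k-1}$ is a trace on the algebra of holomorphic families whose $j$th derivatives have order $-j$. So $\delta$ turns products into sums, and in our two cases $\delta(F)$ equals $\delta(I+Z_0)$ and $\delta(I+Z_+)+\delta(I+Z_-)$ respectively. Finally,
\begin{equation}\label{logint}
\log(I+Z)=\int_0^1Z(I+tZ)^{-1}dt
\end{equation}
has derivative $\int_0^1(I+tZ)^{-1}Z'(I+tZ)^{-1}dt$. The trace property now gives $\Tr\partial_\lambda^k\log(I+Z)=\delta(I+Z)$, and \eqref{krein} follows.
\end{proof}

By \cite{G2}, the function $\eta(D_P;s)=\sum_{\nu\neq0}\sign(\nu)|\nu|^{-s}$ extends meromorphically to $\mathbb C$. Following \cite{KL}, we let $\eta(D_P)$ be the constant term of its Laurent expansion at $0$, and put $\etab(D_P)=(\eta(D_P)+\dim\ker D_P)/2$.

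\section{Weighted traces and the parity involution}\label{sec3}

Choose a unitary connection $\nabla$ on $E_{|N}$ commuting with $\gamma$, and let $\Lambda=(I+\nabla^*\nabla)^{1/2}$. The \emph{weighted trace} $\trL A$ of $A\in\CL^0$ is the constant term at $s=0$ of the meromorphic continuation of $\Tr(A\Lambda^{-s})$. It agrees with $\Tr$ on $\CL^{-d-1}$ and satisfies $\trL A^*=\overline{\trL A}$. We need two known formulas. The first is due to Paycha and Scott \cite{PS}: if $a$ is the local symbol of $A$, then
\begin{equation}\label{PS}
\trL A=\int_N\Bigl(\fp\int_{\R^d}\tr a(y,\xi)\frac{d\xi}{(2\pi)^d}-\res_y(A\log\Lambda)\Bigr)dy,
\end{equation}
and the integrand is a globally defined density. Here $\fp\int$ is the constant term in the expansion of $\int_{|\xi|\leq R}$ as $R\to\infty$. The expression $\res_y$ is $(2\pi)^{-d}$ times the integral over $|\xi|=1$ of the trace of the symbol component of degree $-d$. In particular $\trL$ is continuous on $\CL^0$. The second formula \cite{CDMP,PS} is
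\begin{equation}\label{defect}
\trL[A,B]=-\res\bigl(A[B,\log\Lambda]\bigr),
\end{equation}
where $\res=\int_N\res_y\,dy$ is the Wodzicki residue.

We normalize the logarithm of a unitary as in \cite{KL}, with argument in $(-\pi,\pi]$. For a Fredholm pair $(P,Q)$ in $\Gr$, the point $-1$ is at worst an isolated eigenvalue of $\Phi(P)\Phi(Q)^*$ of finite multiplicity. The logarithm is then a skew--adjoint element of $\CL^0$, and we put
\begin{equation}\label{defl}
\ell(P,Q)=\frac1{2\pi i}\trL\log\bigl(\Phi(P)\Phi(Q)^*\bigr)\in\R.
\end{equation}

For a classical symbol of integer order with components $a_j$ define
\[
(\Pi a)_j(y,\xi)=(-1)^ja_j(y,-\xi).
\]
This involution commutes with $\partial_\xi$, with $\partial_y$, and with pointwise products and adjoints, and it fixes polynomials in $\xi$. It is therefore compatible with the formulas for composition, adjoints, and changes of coordinates. Thus $\Pi$ is a $*$--automorphism of the algebra of complete symbols, and it commutes with holomorphic functional calculus. It fixes differential operators. It also fixes the symbol of $\log\Lambda$, with the convention $\Pi\log|\xi|=\log|\xi|$, because the component of degree $-2-j$ of the resolvent symbol of $\Lambda^2$ has parity $(-1)^j$ in $\xi$. Consequently
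\begin{equation}\label{resparity}
\begin{gathered}
\text{applying $\Pi$ to $A$ and $B$ multiplies}\\
\res_y(A\log\Lambda)\ \text{ and }\ \res\bigl(A[B,\log\Lambda]\bigr)\ \text{ by }(-1)^d.
\end{gathered}
\end{equation}

For symbols or operators of order $0$ we write $A\equiv B$ if the components of degrees $0,-1,\dots,-d$ agree. Suppose that $d$ is even and $\Pi A\equiv-A$. Then $\res A=0$ and $\res_y(A\log\Lambda)=0$. So $\trL A$ is independent of $\Lambda$ and equals the \emph{canonical trace} $\TR A$ of \cite{KV,G4}.

We call a number \emph{local} if it is the integral over $N$ of a density whose value at $y$ depends only on finite jets at $y$ of the following data: the coefficients of $D$, the metrics and $\nabla$, and the symbol components of degree $\geq-d$ of the given boundary conditions.

\section{The Cauchy data for large values of the parameter}\label{sec4}

The boundary conditions do not depend on $\lambda$, so the families \eqref{defZ} lie outside the usual calculus with parameter. We use a simple version of Grubb's symbols of regularity one \cite{G1}, and prove what we need.

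Consider families $A(\mu)$ of pseudodifferential operators on $N$, defined for large $\mu>0$. We say that $A\in\cB^r$ if $A(\mu)$ is bounded in the H\"ormander class $L^r_{1,0}$ and $\mu A(\mu)$ is bounded in $L^{r+1}_{1,0}$. For local symbols this means
\[
|\partial_y^\beta\partial_\xi^\alpha a(y,\xi,\mu)|\leq C_{\alpha\beta}\langle\xi\rangle^{r+1-|\alpha|}(\langle\xi\rangle+\mu)^{-1}.
\]
Let $\chi(\xi)$ be smooth, zero near $0$, and equal to $1$ for $|\xi|\geq1$.

\begin{definition}
A family $A\in\cB^0$ lies in $\cS$ if in every chart there are functions $a_{-j}(y,\xi,\mu)$, $j\geq0$, smooth for $\xi\neq0$, $\mu\geq0$, and homogeneous of degree $-j$ in $(\xi,\mu)$, such that
\begin{equation}\label{homest}
|\partial_y^\beta\partial_\xi^\alpha a_{-j}|\leq C_{\alpha\beta j}|\xi|^{1-j-|\alpha|}(|\xi|+\mu)^{-1}
\end{equation}
and such that $a-\chi\sum_{j<J}a_{-j}$ satisfies the estimates of $\cB^{-J}$ for every $J$.
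\end{definition}

The ordinary symbol calculus, applied to bounded families, shows that $\cS$ is a $*$--algebra and a bimodule over $\CL^0$, with the usual formulas for the components. We define $\Pi$ and $\equiv$ on the components $a_{-j}$ as before, leaving $\mu$ unchanged.

Taylor expansion of the $a_{-j}$ at $\mu=0$ shows that $A(\mu)\in\CL^0$ for fixed $\mu$. Its component of degree $-p$ in $\xi$ is the polynomial
\begin{equation}\label{polynomial}
\sum_{j+l=p}\frac{\mu^l}{l!}\,\partial_\mu^la_{-j}(y,\xi,0).
\end{equation}
Let $A_\circ$ be the classical symbol $\sum_ja_{-j}(y,\xi,0)$. If the complete symbol of $A(\mu)$ extends real analytically to $\mu\in[0,\infty)$, then by \eqref{polynomial} its value at $\mu=0$ is $A_\circ$.

\begin{lemma}\label{loglemma}
Let $Z\in\cS$ with $\|Z(\mu)\|\leq1$ and $\|z_0\|\leq1$, and suppose that $I+z_0(y,\xi,\mu)$ is invertible for $\xi\neq0$, $\mu\geq0$. Then $\log(I+Z)\in\cS$, and its components are given by \eqref{logint} in the algebra of formal symbols. In particular their formation commutes with $\Pi$ and with adjoints, and respects $\equiv$.
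\end{lemma}

\begin{proof}
By \eqref{homest}, $z_0$ extends continuously by $0$ to $\xi=0$, $\mu>0$. By homogeneity and compactness, $(I+tz_0)^{-1}$ is therefore bounded uniformly in $t\in[0,1]$. All estimates below are uniform in $t$. The function $-tz_0(I+tz_0)^{-1}$ satisfies \eqref{homest} with $j=0$, so it is the leading component of some $B\in\cS$. Then
\[
(I+tZ)(I+B)=I-R,\qquad R\in\cS\cap\cB^{-1}.
\]
Since $\mu R$ is bounded in $L^0_{1,0}$, we have $\|R(\mu)\|\leq\frac12$ for large $\mu$. For every $J$,
\[
(I-R)^{-1}=\sum_{j<2J}R^j+R^J(I-R)^{-1}R^J.
\]
Here $R^j\in\cS\cap\cB^{-j}$ for $j\geq1$, and the last term has norm $O(1/\mu)$ from $H_{1-J}$ to $H_{J-1}$. Any given seminorm of any $L^r_{1,0}$ is controlled by this norm once $J$ is large. Hence $(I-R)^{-1}-I\in\cS$, with components given by the Neumann series. So $(I+tZ)^{-1}-I\in\cS$, and we may integrate in \eqref{logint}.
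\end{proof}

\begin{lemma}\label{expansion}
For $A\in\cS$ there is an expansion
\[
\trL A(\mu)=\sum_{j=0}^d(\alpha_j+\beta_j\log\mu)\mu^j+O(\mu^{-1/2}),\qquad\mu\to\infty,
\]
in which $\beta_0=-\res A_\circ$ and $\alpha_0$ equals
\begin{equation}\label{defc}
c(A):=\int_N\Bigl(\fp\int_{\R^d}\tr a_{-d}(y,\xi,1)\frac{d\xi}{(2\pi)^d}-\res_y(A_\circ\log\Lambda)\Bigr)dy.
\end{equation}
The number $c(A)$ depends only on $a_0,\dots,a_{-d}$, and
\begin{equation}\label{csym}
c(A^*)=\overline{c(A)},\qquad c(\Pi A)=(-1)^dc(A).
\end{equation}
\end{lemma}

\begin{proof}
We expand the integrand of \eqref{PS}. The remainder $a-\chi\sum_{j\leq d}a_{-j}$ is $O(\langle\xi\rangle^{-d-1/2}\mu^{-1/2})$, so its integral is $O(\mu^{-1/2})$. For $j\leq d$ we have $|a_{-j}|\leq C|\xi|^{1-j}/\mu$, which is integrable near $\xi=0$. Omitting $\chi$ therefore causes an error $O(1/\mu)$. The substitution $\xi\mapsto\mu\xi$ gives
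\[
\fp\int\tr a_{-j}(y,\xi,\mu)\,d\xi=\mu^{d-j}\Bigl(\fp\int\tr a_{-j}(y,\xi,1)\,d\xi-r_j(y)\log\mu\Bigr),
\]
where $r_j(y)$ is the coefficient of $\log R$ in $\int_{|\xi|\leq R}\tr a_{-j}(y,\xi,1)\,d\xi$. In particular $r_d(y)=(2\pi)^d\res_yA_\circ$. By \eqref{polynomial}, $\res_y(A(\mu)\log\Lambda)$ is a polynomial of degree at most $d$ with constant term $\res_y(A_\circ\log\Lambda)$. This proves the expansion. It also shows that the integrand of \eqref{defc} is a density, being a coefficient in the expansion of one.

The first identity in \eqref{csym} follows from $\trL A^*=\overline{\trL A}$. The second follows from \eqref{resparity} and the substitution $\xi\mapsto-\xi$.
\end{proof}

We say that $D$ is \emph{reflective} if, for some identification of $E$ near $N$ with the pullback of $E_{|N}$, it anticommutes near $N$ with $u(x)\mapsto\gamma u(-x)$. This holds for $D=\gamma(\frac d{dx}+A_x)$ whenever $\gamma A_x=-A_x\gamma$ and $A_{-x}=A_x$, and so for the operators of \cite{KL}. The next proposition is the source of all our vanishing results.

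\begin{prop}\label{symmetry}
The family $\mu\mapsto K(i\mu)$ lies in $\cS$, and its components are determined locally by $D$. The leading component satisfies $\|k_0\|\leq1$, with strict inequality for $\mu>0$. Moreover
\begin{equation}\label{key}
\Pi K_\pm\equiv K_\mp^*.
\end{equation}
If $D$ is reflective, then also $K_\pm\equiv-K_\mp^*$.
\end{prop}

\begin{proof}
Use coordinates $(y,x)$ near $N$ with dual variables $(\xi,\tau)$. For $\lambda=\pm i\mu$ the resolvent $(D-\lambda)^{-1}$ is a classical pseudodifferential operator with parameter \cite[\S\S9, 11]{Shu}. Its components $q_{-1-j}(y,x,\xi,\tau,\lambda)$ are rational functions of $(\xi,\tau,\lambda)$, homogeneous of degree $-1-j$, whose denominators are powers of $\det(\sigma_D(\xi,\tau)-\lambda)$.

The symbol of $\pm C_\pm$ is the limit as $x\to\pm0$ of $\frac1{2\pi}\int e^{ix\tau}q\,d\tau\,G$. A remainder of order $-1-J$, $J\geq1$, is integrable in $\tau$ and contributes a symbol with parameter of order $-J$. The homogeneous terms are evaluated by the residue theorem. Thus $C_\pm$ is classical with parameter (cf.\ \cite{G2}), with components
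\begin{equation}\label{csymbol}
c^\pm_{-j}(y,\xi,\lambda)=i\sum_{\pm\Im\tau>0}\Res_\tau\,q_{-1-j}(y,0,\xi,\tau,\lambda)\,G,
\end{equation}
smooth for $(\xi,\mu)\neq0$.

The leading components $w_0$ and $k_0$ are the objects \eqref{defK} for the model operator $G\frac d{dx}+\sigma_D(y,0;\xi,0)$ on $\R$, cut at $0$. Green's formula for the model gives $\Re w_0\geq0$ for $\lambda=i\mu$, and the analogue of \eqref{energy} gives the bounds on $k_0$. Hence $W(i\mu)+I$ is elliptic with parameter, and $K(i\mu)$ is classical with parameter of order $0$. For $\xi=0$ the model equation is $Gu'=i\mu u$. Its solutions decaying on $\pm x>0$ take values in $\ker(\gamma\pm i)$, so $\Gamma_1u=0$ and $k_0(y,0,\mu)=0$. This gives \eqref{homest} for $j=|\alpha|=0$. All the other estimates defining $\cS$ are weaker than those for classical symbols with parameter. So $K\in\cS$.

Since $q_{-1-j}$ is rational, its homogeneity holds also for the factor $-1$. The substitution $\tau\mapsto-\tau$ exchanges the two half planes and changes the sign of residues. Hence \eqref{csymbol} yields $c^\pm_{-j}(y,-\xi,\lambda)=(-1)^jc^\mp_{-j}(y,\xi,-\lambda)$. With \eqref{Wadj} we obtain
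\[
\Pi W(i\mu)\equiv-W(-i\mu)=W(i\mu)^*.
\]
So $\Pi K\equiv K^*$, which is \eqref{key}.

If $D$ is reflective, uniqueness of the resolvent symbol gives
\[
\gamma\,q_{-1-j}(y,0,\xi,-\tau,\lambda)\,\gamma^{-1}=-q_{-1-j}(y,0,\xi,\tau,-\lambda).
\]
Then $\gamma c^\pm_{-j}(\lambda)\gamma^{-1}=c_{-j}^\mp(-\lambda)$, and $\gamma W(i\mu)\gamma^{-1}\equiv W(i\mu)^*$. Since $K$ is off--diagonal, $-K=\gamma K\gamma^{-1}\equiv K^*$.
\end{proof}

We say that $(P,Q)$ is a \emph{mirror pair} if $Q\equiv\Pi P$. For instance, if $P$ is a bundle endomorphism then $(P,P)$ is a mirror pair. Here are further examples.

\begin{cor}\label{examples}\hfill
\begin{enumerate}
\item $(P_{M^+},P_{M^-})$ is a mirror pair. If $D$ is reflective, then also $P_{M^-}\equiv I-P_{M^+}$.
\item For every $P\in\Gr(M^+)$ there is a $Q\in\Gr(M^-)$ such that $(P,Q)$ is a mirror pair.
\item Let $D$ be of Dirac type. Then $P_{M^+}+P_{M^-}-I$ is compact. Let $A$ be any self--adjoint first order differential operator on $N$ which anticommutes with $\gamma$, and for which $\gamma(\frac d{dx}+A)$ has the principal symbol of $D$ along $N$. For a Lagrangian $L\subset\ker A$, the Atiyah--Patodi--Singer projection $P=P_{>0}(A)+\operatorname{proj}_L$ lies in $\Gr(M^+)$, and $(P,I-P)$ is a mirror pair.
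\end{enumerate}
\end{cor}

Operators $A$ as in (3) exist by averaging, and Lagrangians $L$ exist by the cobordism theorem \cite{BLZ}.

\begin{proof}
(1) Since $K$ is holomorphic, $K_\circ$ is the symbol of $K(0)$. Now combine Proposition \ref{symmetry} with Proposition \ref{contraction}(3).

(2) Let $h=\log(\Phi(P)\Phi(P_{M^+})^*)$. Choose a skew--adjoint $h'\in\CL^0$ with symbol $\Pi h$, and put $\Phi(Q)=e^{h'}\Phi(P_{M^-})$. Then $Q\equiv\Pi P$ by (1), and $I+e^{h'}$ is elliptic because $I+e^h$ is.

(3) The solutions of the model equation $u'+\sigma_A(\xi)u=0$ which decay on $\pm x>0$ fill the positive and the negative spectral subspace of $\sigma_A(\xi)$ respectively. These are orthogonal complements. So $P_{M^+}$, $I-P_{M^-}$, and $P$ have the same principal symbol. The symbol of $|A|$ is the unique square root of the symbol of $A^2$ with leading term $|\xi|$, and $-\Pi|A|$ is another such root. Hence $\Pi$ changes the sign of the symbol of $A|A|^{-1}$, which is the symbol of $2P-I$.
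\end{proof}

\section{Splittings of manifolds and the $\eta$--invariant}\label{sec5}

We now pass from the trace formula \eqref{krein} to $\eta$--invariants. This requires a Mellin transform and an analysis of the limit $\lambda\to0$. For real $\nu\neq0$ put $\theta_\nu(\mu)=-\arctan(\mu/\nu)$. Up to an additive constant this is $\Im\log(\nu-i\mu)$.

\begin{lemma}\label{mellin}
Let $T_1,T_0$ be discrete self--adjoint operators whose nonzero eigenvalues satisfy $\sum|\nu|^{-p}<\infty$ for $p>n$, and let $k=2n+2$. Suppose that $\psi\in C^\infty(0,\infty)$ satisfies
\[
\psi^{(k)}=\sum_{0\neq\nu\in\spec T_1}\theta_\nu^{(k)}-\sum_{0\neq\nu\in\spec T_0}\theta_\nu^{(k)}
\]
and $\psi(\mu)=\sum_{j=0}^d(\alpha_j+\beta_j\log\mu)\mu^j+O(\mu^{-1/2})$ as $\mu\to\infty$. Then $\psi$ extends smoothly to $\mu=0$, and near $s=0$
\[
\eta(T_1;s)-\eta(T_0;s)=-\frac{2\beta_0}{\pi s}+\frac2\pi\bigl(\psi(0)-\alpha_0\bigr)+O(s).
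\]
\end{lemma}

\begin{proof}
The first claim follows from $|\theta_\nu^{(l)}|\leq(l-1)!\,|\nu|^{-l}$. Let $\mathcal Rf$ denote $f$ minus its Taylor polynomial of degree $k-1$ at $0$. By Taylor's formula $\mathcal R\psi$ is the signed sum of the functions $\mathcal R\theta_\nu(\mu)=\sign(\nu)(\mathcal R\theta_1)(\mu/|\nu|)$.

For $k-1<\Re s<k$ the integral $\int_0^\infty\mu^{-s-1}\mathcal R\theta_1\,d\mu$ converges absolutely. It is the meromorphic continuation of
\[
-\int_0^\infty\mu^{-s-1}\arctan\mu\,d\mu=-\frac{\pi}{2s\cos(\pi s/2)},\qquad0<\Re s<1.
\]
Hence, for $k-1<\Re s<k$,
\[
\eta(T_1;s)-\eta(T_0;s)=-\frac{2s\cos(\pi s/2)}\pi\int_0^\infty\mu^{-s-1}\mathcal R\psi(\mu)\,d\mu.
\]
The integral over $(0,1)$ is holomorphic for $\Re s<k$. The integral over $(1,\infty)$ is
\[
\sum_{j=0}^d\Bigl(\frac{\alpha_j}{s-j}+\frac{\beta_j}{(s-j)^2}\Bigr)-\sum_{j<k}\frac{\psi^{(j)}(0)}{j!\,(s-j)}
\]
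plus a function holomorphic for $\Re s>-\frac12$. Now expand at $s=0$.
\end{proof}

\begin{lemma}\label{atzero}
For each of the families $Z$ in \eqref{defZ}, the family $A(\mu)=\log(I+Z(i\mu))$ lies in $\cS$, and
\begin{align*}
\lim_{\mu\to0+}\frac1\pi\Im\trL A(\mu)&=\frac1{2\pi i}\trL\log Z(0)-\frac12\dim\ker(I+Z(0)),\\
\frac1\pi\Im\res A_\circ&=\frac1{2\pi i}\res\log Z(0).
\end{align*}
\end{lemma}

\begin{proof}
The matrix $I+z_0$ is invertible for $\mu>0$ by Proposition \ref{symmetry}, and for $\mu=0$ by ellipticity. So $A\in\cS$ by Lemma \ref{loglemma}.

For small $|\lambda|$ let $R_\lambda$ be the Riesz projection of $Z(\lambda)$ for the eigenvalues near $-1$. It is a holomorphic family of finite rank smoothing operators, and $R_0$ is the orthogonal projection onto $\ker(I+Z(0))$. We have
\[
\log(I+Z)=\log\bigl(I+Z(I-R_\lambda)\bigr)+R_\lambda\log(I+Z).
\]
The first summand is holomorphic in $\CL^0$ near $\lambda=0$. In particular its symbol at $0$ is $A_\circ$. Since $\arg(1+e^{i\varphi})=\varphi/2$ for $|\varphi|<\pi$, its skew--adjoint part at $0$ is $\frac12(\log Z(0)-i\pi R_0)$. Both formulas follow once we show that the trace of the second summand has imaginary part tending to $0$.

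As $Z$ is unitary on the real axis, $Z(i\mu)=Z(0)(I-\mu S)+O(\mu^2)$ with $S=S^*$. Let $g\neq0$ be smooth. By \eqref{energy},
\[
2\mu\langle Sg,g\rangle+O(\mu^2)=\|g\|^2-\|Z(i\mu)g\|^2\geq2\mu\|\cP(i\mu)g'\|^2,
\]
where $g'=g$ for $Z_0$ and $Z_+$, and $g'=\Phi(Q)^*g$ for $Z_-$. Since $\Gamma_0\cP(0)=I$, it follows that $\langle Sg,g\rangle>0$. By first order perturbation theory for a semisimple eigenvalue \cite[II.2.3]{Ka}, the eigenvalues of $I+Z(i\mu)$ on $\im R_{i\mu}$ are $\mu s_j+o(\mu)$, where the $s_j>0$ are the eigenvalues of $R_0SR_0$ on $\im R_0$. Their arguments tend to $0$.
\end{proof}

\begin{theorem}\label{general}
Let $D$ be any formally self--adjoint first order elliptic differential operator on $M=M^+\cup_NM^-$. For all $P\in\Gr(M^+)$ and $Q\in\Gr(M^-)$,
\begin{multline}\label{generalformula}
\etab(D,M)-\etab(D_P,M^+)-\etab(D_Q,M^-)\\
=\ell(I-P_{M^-},P_{M^+})-\ell(P,P_{M^+})-\ell(P_{M^-},Q)+\mathfrak c(P,Q).
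\end{multline}
The last term is local. It is given by \eqref{defX} and \eqref{defc} as
\begin{equation}\label{localterm}
\mathfrak c(P,Q)=-\frac1\pi\Im c\bigl(\mu\mapsto X(i\mu)\bigr),
\end{equation}
and it vanishes in each of the following cases:
\begin{enumerate}
\item[(a)] $\dim M$ is odd and $(P,Q)$ is a mirror pair;
\item[(b)] $D$ is reflective and $Q=I-P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi(\mu)=\Im\trL X(i\mu)$. Put $\lambda=i\mu$ in \eqref{krein}, multiply by $i^k$, and take imaginary parts. Zero eigenvalues drop out, since $\Im\log(-i\mu)$ is constant. By Lemmas \ref{atzero} and \ref{expansion}, $\psi$ then satisfies the hypotheses of Lemma \ref{mellin} for $T_1=D$ and $T_0=D_P\oplus D_Q$, with $\alpha_0=-\pi\mathfrak c(P,Q)$. Put
\[
Y=\log Z_0(0)-\log Z_+(0)-\log Z_-(0).
\]
Lemma \ref{atzero} and \eqref{kernels} give
\[
\frac{\psi(0)}\pi=\frac1{2\pi i}\trL Y-\frac12\bigl(\dim\ker D-\dim\ker D_P-\dim\ker D_Q\bigr).
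\]
By Proposition \ref{contraction}(3), $\frac1{2\pi i}\trL Y$ is the combination of the three terms $\ell$ in \eqref{generalformula}. Lemma \ref{mellin} now proves \eqref{generalformula}. It also shows that
\begin{equation}\label{pole}
\eta(D;s)-\eta(D_P;s)-\eta(D_Q;s)=\frac{\res Y}{\pi i\,s}+O(1).
\end{equation}
Locality of $\mathfrak c$ follows from \eqref{defc}, Lemma \ref{loglemma}, and Proposition \ref{symmetry}.

In case (a), \eqref{key} gives
\[
\Pi Z_0\equiv-K_+^*K_-^*=Z_0^*,\qquad\Pi Z_+\equiv\Phi(Q)K_-^*=Z_-^*,\qquad\Pi Z_-\equiv K_+^*\Phi(P)^*=Z_+^*.
\]
Hence $\Pi X\equiv X^*$. As $d$ is even, \eqref{csym} shows that $c(X)$ is real. In case (b) we have $K_-\equiv-K_+^*$ and $\Phi(Q)=-\Phi(P)$. So $Z_0\equiv Z_0^*$ and $Z_-\equiv Z_+^*$, whence $X\equiv X^*$, and again $c(X)$ is real.
\end{proof}

In case (a) we also have $\Pi Y\equiv Y^*=-Y$, so that $\trL Y=\TR Y$ and \eqref{pole} has no pole. Taking the mirror pair $(P_{M^+},P_{M^-})$ proves \eqref{intrinsic}.

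\begin{cor}\label{comparison}
For every $P\in\Gr(M^+)$,
\begin{multline*}
\etab(D_P,M^+)-\etab(D_{P_{M^+}},M^+)\\
=\ell(P,P_{M^+})-\frac1\pi\Im c\bigl(\log(I+\Phi(P)K_+)-\log(I+\Phi(P_{M^+})K_+)\bigr).
\end{multline*}
The function $\eta(D_P;s)-\eta(D_{P_{M^+}};s)$ has at most a simple pole at $0$, with residue
\[
\frac1{\pi i}\res\log\bigl(\Phi(P)\Phi(P_{M^+})^*\bigr).
\]
\end{cor}

\begin{proof}
Apply \eqref{generalformula} and \eqref{pole} to $(P,P_{M^-})$ and to $(P_{M^+},P_{M^-})$, and subtract.
\end{proof}

\begin{remark}
If $P-P_{M^+}$ has order $-n$, the local term and the residue vanish and $\ell$ is an ordinary trace. So the formula of \cite[Theorem 4.4]{KL} holds unchanged for all our operators. For $\Phi(P)=\exp(i\Lambda^{-d})\Phi(P_{M^+})$ the residue is $\res(\Lambda^{-d}|_{\cE_{-i}})/\pi>0$. Thus the order $-n$ in Grubb's stability theorem \cite{G3} cannot be replaced by $1-n$.
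\end{remark}

\section{The Maslov triple index and the integer contribution}\label{sec6}

We recall what we need from \cite[Section 6]{KL}. Let $(p,q)$ be a path of Fredholm pairs in $\Gr$ and $f=\Phi(p)\Phi(q)^*$. Subdivide the parameter interval so that on each piece there is an $\varepsilon\in(0,\pi)$ with the following property: the arc $\{-e^{i\varphi}\mid|\varphi|\leq\varepsilon\}$ misses the essential spectrum of $f$, and its endpoints miss the spectrum. Let $m(f)$ be the number of eigenvalues $-e^{i\varphi}$ with $0<\varphi<\varepsilon$. The Maslov index $\Mas(p,q)$ is minus the sum of the increments of $m(f)$ over the pieces.

The triple index $\tau_\mu(p,q,r)\in\Z$ is defined when all three pairs are Fredholm and one of the differences is compact. Along paths of such triples, with the same difference compact throughout,
\begin{equation}\label{tau1}
\tau_\mu(p,q,r)\big|_{t=0}^{t=1}=\Mas(p,q)+\Mas(q,r)-\Mas(p,r).
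\end{equation}
Furthermore
\begin{equation}\label{tau2}
\tau_\mu(p,p,q)=0,\qquad\tau_\mu(p,q,p)=\dim(\ker p\cap\im q).
\end{equation}

For trace class differences, \cite{KL} expresses $\tau_\mu$ by traces of logarithms. Weighted traces do not vanish on commutators, so in our setting there is a multiplicative anomaly in the sense of \cite{KV}. The next lemma controls it. Put
\[
\kappa(a,b,p,q)=\ell(a,b)-\ell(p,b)+\ell(p,q)-\ell(a,q).
\]

\begin{lemma}\label{variation}
Let $a,b,p,q:[0,1]\to\Gr$ be paths, smooth in $\CL^0$, such that the four pairs in $\kappa$ are Fredholm. Then
\[
\kappa\big|_{t=0}^{t=1}=\Mas(a,b)-\Mas(p,b)+\Mas(p,q)-\Mas(a,q)+\int_0^1\rho(t)\,dt,
\]
where $\rho(t)$ is local in the four projections and their $t$--derivatives. It vanishes if the paths are constant modulo $\equiv$. It also vanishes if $d$ is even and $\Pi a\equiv I-b$, $\Pi p\equiv I-q$ for all $t$.
\end{lemma}

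\begin{proof}
Let $f_1,\dots,f_4$ be the unitaries of the pairs $(a,b)$, $(p,b)$, $(p,q)$, $(a,q)$. Note that $f_1f_2^{-1}f_3f_4^{-1}=I$. On a piece of a common subdivision let $\log_\varepsilon$ be the branch with argument in $(-\pi+\varepsilon,\pi+\varepsilon)$. Then $\log_\varepsilon f_j$ is smooth in $t$, and $\trL\log_\varepsilon f_j=\trL\log f_j+2\pi i\,m(f_j)$. The formula therefore holds with
\[
\rho=\frac1{2\pi i}\sum_{j=1}^4(-1)^{j-1}\trL\frac d{dt}\log_\varepsilon f_j.
\]
Write $\omega(f)=f^{-1}\dot f$. By Cauchy's formula and the product rule,
\begin{align*}
\frac d{dt}\log_\varepsilon f-\omega(f)&=\frac1{2\pi i}\oint\log_\varepsilon z\,\bigl[(z-f)^{-1}\dot f,\,(z-f)^{-1}\bigr]\,dz,\\
\omega(fg)-\omega(f)-\omega(g)&=\bigl[g^{-1}\omega(f),\,g\bigr].
\end{align*}
Since $f_1f_2^{-1}f_3f_4^{-1}=I$, it follows that $\rho$ is a sum of weighted traces of commutators and of contour integrals of such. By \eqref{defect} each term has the form $\res(A[B,\log\Lambda])$, where $A,B$ are products of the $f_j^{\pm1}$, $(z-f_j)^{-1}$, and $\dot f_j$, and one factor $\dot f_j$ always occurs. This proves locality and the first vanishing statement.

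For the second, consider the paths $(b,a,q,p)$. Their unitaries are $(f_1^{-1},f_4^{-1},f_3^{-1},f_2^{-1})$. Now $\log_\varepsilon f+\log_\varepsilon f^{-1}$ is $2\pi i$ times a projection of constant finite rank, so the definition of $\rho$ gives $\rho(b,a,q,p)=-\rho(a,b,p,q)$. On the other hand, the hypothesis implies
\[
(f_1^{-1},f_4^{-1},f_3^{-1},f_2^{-1})\equiv(\Pi f_1,\Pi f_2,\Pi f_3,\Pi f_4).
\]
The residue formula and \eqref{resparity} then give $\rho(b,a,q,p)=(-1)^d\rho(a,b,p,q)$. For even $d$ this forces $\rho=0$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $P_{M^+}+P_{M^-}-I$ is compact, as it is for every operator of Dirac type. For every $P\in\Gr(M^+)$ we have $I-P\in\Gr(M^-)$ and
\[
\etab(D,M)=\etab(D_P,M^+)+\etab(D_{I-P},M^-)-\tau_\mu(I-P_{M^-},P,P_{M^+})+\mathfrak e(P),
\]
where $\mathfrak e(P)$ is local. If $\dim M$ is odd and $\Pi P\equiv I-P$, or if $D$ is reflective, then $\mathfrak e(P)=0$.
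\end{theorem}

\begin{proof}
Put $a_0=I-P_{M^-}$ and $b_0=P_{M^+}$. They have the same principal symbol, which proves the first claim. Since $\ell(P_{M^-},I-P)=\ell(a_0,P)$ and $\ell(P,P)=0$, Theorem \ref{general} reads
\[
\etab(D,M)-\etab(D_P,M^+)-\etab(D_{I-P},M^-)=\kappa(a_0,b_0,P,P)+\mathfrak c(P,I-P).
\]
The operator $h=\log(\Phi(a_0)\Phi(b_0)^*)$ is skew--adjoint of order $-1$. We move $a_0$ and $b_0$ towards each other by
\[
\Phi(a_t)=e^{-th/2}\Phi(a_0),\qquad\Phi(b_t)=e^{th/2}\Phi(b_0).
\]
The principal symbols stay fixed, and $\Phi(a_t)\Phi(b_t)^*=e^{(1-t)h}$, so $a_1=b_1$. By Lemma \ref{variation} and \eqref{tau1}, the function
\[
t\mapsto\kappa(a_t,b_t,P,P)+\tau_\mu(a_t,P,b_t)
\]
changes by $\int_0^1\rho\,dt$ between $t=0$ and $t=1$. It vanishes at $t=1$ by \eqref{tau2}, because our branch of the logarithm gives $\ell(a_1,P)+\ell(P,a_1)=\dim(\ker a_1\cap\im P)$. The formula therefore holds with
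\begin{equation}\label{defe}
\mathfrak e(P)=\mathfrak c(P,I-P)-\int_0^1\rho(t)\,dt.
\end{equation}
This is local, since the symbols of $P_{M^\pm}$ are determined locally by $D$.

Suppose that $d$ is even and $\Pi P\equiv I-P$. Corollary \ref{examples}(1) gives $\Pi\Phi(a_0)\equiv-\Phi(b_0)$, and hence $\Pi h\equiv-h$. Thus $\Pi a_t\equiv I-b_t$ for all $t$. If instead $D$ is reflective, then $h\equiv0$. In either case $\rho=0$ by Lemma \ref{variation}, and $\mathfrak c(P,I-P)=0$ by Theorem \ref{general}.
\end{proof}

Together with Corollary \ref{examples}(3), this proves the theorem of the introduction.

For general $D$ the Cauchy data of the two sides need not be orthogonal to leading order. The analogue of an Atiyah--Patodi--Singer condition is then a $P$ whose kernel agrees to leading order with the Cauchy data of $M^-$. In odd dimensions the correction term is again an integer, up to a real number which depends only on the boundary conditions.

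\begin{theorem}\label{nondirac}
Let $\dim M$ be odd and let $D$ be as in Theorem \ref{general}. If $(P,Q)$ is a mirror pair in $\Gr$ and $P+P_{M^-}-I$ is compact, then $P\in\Gr(M^+)$, $Q\in\Gr(M^-)$, and
\begin{multline*}
\etab(D,M)=\etab(D_P,M^+)+\etab(D_Q,M^-)-\tfrac1{2\pi i}\TR\log\bigl(-\Phi(P)\Phi(Q)^*\bigr)\\
+\tau_\mu(I-P_{M^-},P,I-Q)-\tau_\mu(I-P_{M^-},P,P_{M^+}).
\end{multline*}
\end{theorem}

\begin{proof}
Put $a=I-P_{M^-}$ and $b=P_{M^+}$. This pair is Fredholm by Proposition \ref{contraction}(2). The operators $h=\log(\Phi(P)\Phi(a)^*)$ and $h'=\log(\Phi(I-Q)\Phi(b)^*)$ satisfy $\Pi h\equiv h'$ and have order $-1$. Define $\Phi(p_t)=e^{th}\Phi(a)$ and $\Phi(q_t)=e^{th'}\Phi(b)$. All pairs in $\kappa(a,b,p_t,q_t)$ are Fredholm, which proves the first claim, and $\Pi p_t\equiv I-q_t$. Since $\kappa(a,b,a,b)=0$, Lemma \ref{variation}, \eqref{tau1}, and \eqref{tau2} give
\begin{align*}
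\kappa(a,b,P,I-Q)&=-\Mas(p,b)+\Mas(p,q)-\Mas(a,q)\\
&=\tau_\mu(a,P,I-Q)-\tau_\mu(a,P,b).
\end{align*}
By Theorem \ref{general}(a), the right hand side of \eqref{generalformula} is $\kappa(a,b,P,I-Q)-\ell(P,I-Q)$. Finally $\Pi$ changes the sign of $\log(-\Phi(P)\Phi(Q)^*)$ modulo $\equiv$, so its weighted trace is its canonical trace.
\end{proof}

\section{The local term on flat tori}\label{sec7}

We finish by showing that the local term is really present. Let $D_0$ be a Dirac operator with constant coefficients and no term of order zero on $M=\R^n/2\pi\Z^n$, and let $D=D_0+t$ with $t\in\R$. Let $M^+=\{0\leq x\leq\pi\}$, so that $N$ consists of two tori of volume $(2\pi)^d$. We take $\nabla$ trivial. Near either torus $D_0=\gamma(\frac d{dx}+A)$ in the inward coordinate of $M^+$. The symbol of $A$ is
\[
|\xi|\begin{pmatrix}0&u(\xi)^*\\u(\xi)&0\end{pmatrix},
\]
where $u$ is unitary, odd, and homogeneous of degree $0$. Define $P\in\Gr(M^+)$ by letting $\Phi(P)$ be the Fourier multiplier
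\[
e^{i\vartheta(\xi)}u(\xi),\qquad\vartheta(\xi)=\arccos|\xi|^{1-d},\qquad\xi\in\Z^d\setminus\{0\},
\]
extended by any unitary on the constant sections.

If $d$ is odd, $\vartheta$ has components of even degree only, so $\Pi P\equiv I-P$. For $d=1$ it is an Atiyah--Patodi--Singer projection. If $d$ is even, the relation $\Pi P\equiv I-P$ holds in degrees $>1-d$ and fails in degree $1-d$. So in every dimension exactly one of the two hypotheses in (a) is violated.

\begin{prop}
In this situation
\[
\mathfrak e(P)=-\frac{t\operatorname{rank}E}\pi\cdot\begin{cases}\pi-2,&n=2,\\ \operatorname{vol}(S^{n-2}),&n\geq3.\end{cases}
\]
In particular \eqref{KLformula} fails, even modulo $\Z$, for all $t$ outside a discrete set.
\end{prop}

\begin{proof}
All symbols are independent of $y$ and commute with the symbol of $\log\Lambda$. So $\rho=0$ in \eqref{defe}, and $\mathfrak e(P)=\mathfrak c(P,I-P)$. Put $m=\mu+it$ and $r=(|\xi|^2+m^2)^{1/2}$. After Fourier transformation in $y$, the equation $(D-i\mu)v=0$ becomes
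\[
v'=-\begin{pmatrix}-m&|\xi|u^*\\|\xi|u&m\end{pmatrix}v.
\]
The eigenvectors for $\pm r$ show that $K_+$ and $K_-$ have the complete symbols $wu^*$ and $-wu$, where $w=|\xi|/(r+m)$. Thus $Z_0$ and $Z_\pm$ have the scalar symbols $w^2$ and $e^{\pm i\vartheta}w$. Since $w+w^{-1}=2r/|\xi|$, the symbol of $-X(i\mu)$ is
\[
a=\log\frac{1+2w\cos\vartheta+w^2}{1+w^2}=\log\Bigl(1+\frac{|\xi|^{2-d}}r\Bigr).
\]
At $\mu=0$ its components are real, so the residue in \eqref{defc} does not contribute to \eqref{localterm}. The components are obtained by expanding in $t$ and, for $d\geq2$, expanding the logarithm. With $r_0=(1+|\xi|^2)^{1/2}$ this gives
\[
\Im a_{-d}(\xi,1)=\begin{cases}t\Bigl(\dfrac1{r_0(r_0+|\xi|)}-\dfrac1{r_0^2}\Bigr),&d=1,\\[2ex]-t\,|\xi|^{2-d}r_0^{-3},&d\geq2.\end{cases}
\]
The integrals over $\R^d$ are $t(2-\pi)$ and $-t\operatorname{vol}(S^{d-1})$. The result follows, because $\operatorname{vol}N=2(2\pi)^d$ and $X$ acts on a bundle of rank $\frac12\operatorname{rank}E$.
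\end{proof}

\begin{thebibliography}{99}

\bibitem{BLZ} B.~Boo\ss--Bavnbek, M.~Lesch, and C.~Zhu, \emph{The Calder\'on projection: new definition and applications}, J. Geom. Phys. \textbf{59} (2009), 784--826.

\bibitem{BL} J.~Br\"uning and M.~Lesch, \emph{On the $\eta$--invariant of certain nonlocal boundary value problems}, Duke Math. J. \textbf{96} (1999), 425--468.

\bibitem{Bu} U.~Bunke, \emph{On the gluing problem for the $\eta$--invariant}, J. Diff. Geom. \textbf{41} (1995), 397--448.

\bibitem{BFK} D.~Burghelea, L.~Friedlander, and T.~Kappeler, \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. \textbf{107} (1992), 34--65.

\bibitem{CDMP} A.~Cardona, C.~Ducourtioux, J.-P.~Magnot, and S.~Paycha, \emph{Weighted traces on algebras of pseudo--differential operators and geometry of loop groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{5} (2002), 503--540.

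\bibitem{DF} X.~Dai and D.~S. Freed, \emph{$\eta$--invariants and determinant lines}, J. Math. Phys. \textbf{35} (1994), 5155--5194.

\bibitem{Fo} R.~Forman, \emph{Functional determinants and geometry}, Invent. Math. \textbf{88} (1987), 447--493.

\bibitem{Gi} P.~B. Gilkey, \emph{The eta invariant for even dimensional $\mathrm{PIN}_c$ manifolds}, Adv. Math. \textbf{58} (1985), 243--284.

\bibitem{G1} G.~Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem{G2} G.~Grubb, \emph{Trace expansions for pseudodifferential boundary problems for Dirac--type operators and more general systems}, Ark. Mat. \textbf{37} (1999), 45--86.

\bibitem{G3} G.~Grubb, \emph{Spectral boundary conditions for generalizations of Laplace and Dirac operators}, Commun. Math. Phys. \textbf{240} (2003), 243--280.

\bibitem{G4} G.~Grubb, \emph{A resolvent approach to traces and zeta Laurent expansions}, Contemp. Math. \textbf{366} (2005), 67--93.

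\bibitem{G5} G.~Grubb, \emph{Distributions and Operators}, Grad. Texts in Math. 252, Springer, 2009.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KL} P.~Kirk and M.~Lesch, \emph{The $\eta$--invariant, Maslov index, and spectral flow for Dirac--type operators on manifolds with boundary}, Forum Math. \textbf{16} (2004), 553--629; arXiv:math/0012123.

\bibitem{KV} M.~Kontsevich and S.~Vishik, \emph{Geometry of determinants of elliptic operators}, Progr. Math. \textbf{131}, Birkh\"auser, 1995, 173--197.

\bibitem{LW} M.~Lesch and K.~P. Wojciechowski, \emph{On the $\eta$--invariant of generalized Atiyah--Patodi--Singer boundary value problems}, Illinois J. Math. \textbf{40} (1996), 30--46.

\bibitem{LP} P.~Loya and J.~Park, \emph{On the gluing problem for the spectral invariants of Dirac operators}, Adv. Math. \textbf{202} (2006), 401--450.

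\bibitem{Mu} W.~M\"uller, \emph{On the $L^2$--index of Dirac operators on manifolds with corners of codimension two. I}, J. Diff. Geom. \textbf{44} (1996), 97--177.

\bibitem{PS} S.~Paycha and S.~Scott, \emph{A Laurent expansion for regularized integrals of holomorphic symbols}, Geom. Funct. Anal. \textbf{17} (2007), 491--536.

\bibitem{Sc} S.~Scott, \emph{Zeta determinants on manifolds with boundary}, J. Funct. Anal. \textbf{192} (2002), 112--185.

\bibitem{SW} S.~Scott and K.~P. Wojciechowski, \emph{The $\zeta$--determinant and Quillen determinant for a Dirac operator on a manifold with boundary}, Geom. Funct. Anal. \textbf{10} (2000), 1202--1236.

\bibitem{Se} R.~T. Seeley, \emph{Singular integrals and boundary value problems}, Amer. J. Math. \textbf{88} (1966), 781--809.

\bibitem{Sh1} P.~Shi, \emph{The relative eta invariant for a pair of Dirac--type operators on non--compact manifolds}, arXiv:2002.03483.

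\bibitem{Sh2} P.~Shi, \emph{Relative eta invariant and uniformly positive scalar curvature on non--compact manifolds}, arXiv:2402.02398.

\bibitem{Shu} M.~A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Wo} K.~P. Wojciechowski, \emph{The $\zeta$--determinant and the additivity of the $\eta$--invariant on the smooth, self--adjoint Grassmannian}, Commun. Math. Phys. \textbf{201} (1999), 423--444.

\end{thebibliography}
\end{document}
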